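\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\rg}{\mathrm r}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Universal Energy Functional for Fermi Gases in Rough and Hard-Walled Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following a conjecture of Alhassid, Tan expressed the energy of a zero-range Fermi gas in a smooth three-dimensional trap as a linear functional of the occupation probabilities of the trap levels. We prove that smoothness is not needed. The functional is exact for every locally integrable potential that is bounded below, and also in the presence of Coulomb wells. For traps with hard walls we identify its error at large cutoff: it is the remainder in Weyl's law, weighted by the contact density. This error vanishes in a container of any shape once the cutoff is averaged, and it vanishes without averaging in cylinders, polyhedra and balls.
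\end{abstract}
\maketitle

\textbf{Introduction--}
When fermions do not interact, their energy is $\sum_\nu\epsilon_\nu n_\nu$. Here $\epsilon_\nu$ are the levels of the trap and $n_\nu$ their occupation probabilities, summed over spin. Alhassid conjectured that in a harmonic trap a formula of this kind survives a zero-range $s$-wave interaction, and Tan found it \cite{Tan}. In units $\hbar=2m=1$, let
\begin{equation}\label{Ek}
E(k)=\frac{\cI}{2\pi a}+\sum_{\epsilon_\nu\le k^2}\epsilon_\nu n_\nu-\frac{\cI k}{\pi^2},
\end{equation}
where $a$ is the scattering length and $\cI$ is the contact. Tan's result is that $E(k)$ tends to the energy $E$ as $k\to\infty$, for any smooth potential with a minimum. The linear growth of the sum fixes $\cI$, so $E$ is a linear functional of the $n_\nu$ alone.

An older relation uses the momentum distribution and requires the trap energy as separate input \cite{Tan08,BP,WC}. Moser and Seiringer proved that relation rigorously without a trap, for states whose pair amplitude lies in $H^1$ \cite{MS}. Zhang and Tan carried \Eq{Ek} over to smooth traps in one and two dimensions \cite{ZT}.

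The derivations in Refs.~\cite{Tan,ZT} expand the one-particle propagator at short times. They do not apply to steps, rough disorder or hard walls, although uniform Fermi gases are now prepared in box traps \cite{box}. Nor can a short-time expansion by itself justify the sharp cutoff in \Eq{Ek}. On a three-sphere, as we show at the end, $E(k)$ has no limit.

Here we treat a general trap. The particles move in an \emph{arbitrary} open set $\Omega\subseteq\R^3$ with hard walls. The potential $V$ is locally integrable in $\Omega$. Its negative part belongs to the Kato class \cite{Simon}, which contains bounded functions and Coulomb wells. The particle numbers $N_\up,N_\down$ and the value of $1/a$ are arbitrary.

We call a state \emph{admissible} if it obeys the Bethe--Peierls condition, has finite energy variance, and has a pair amplitude with half a derivative and a mild weighted integrability. The precise definition is given below. Let $\phi_\nu$ be the trap orbitals and $C(y)$ the contact density, so that $\int C=\cI$.

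\medskip
\noindent\textbf{Theorem.} \emph{The following hold for every admissible state.}

(i) \emph{In every trap, $E(k)$ is bounded as $k\to\infty$, and}
\begin{equation}\label{defect}
E(k)-E=\frac{2}{k^2}\Big[\sum_{\epsilon_\nu\le k^2}\int C|\phi_\nu|^2\,d^3y-\frac{\cI k^3}{6\pi^2}\Big]+o(1).
\end{equation}

(ii) \emph{In every trap, however slowly $b$ grows with $k$,}
\begin{equation}\label{avg}
E=\lim_{k,b\to\infty}\frac1b\int_k^{k+b}E(k')\,dk'.
\end{equation}

(iii) \emph{If $\Omega=\R^3$, then $E(k)\to E$.}

(iv) \emph{If $\Omega$ and $V$ are bounded, and almost every billiard trajectory in $\Omega$ is regular and nonperiodic, then $E(k)\to E$.}
\medskip

A trajectory is \emph{regular} if in any finite time it meets the wall finitely often, transversally, and at points where the wall is smooth.

Part (iii) is Tan's formula with no continuity assumption on $V$. For $V=0$ it also removes the $H^1$ assumption of Ref.~\cite{MS}. Part (ii) extends Alhassid's conjecture to containers of any shape. Part (iv) covers all polyhedra, balls, and right cylinders with piecewise smooth cross section. Part (i) explains why geometry enters: the bracket in \Eq{defect} is a weighted Weyl remainder, and its natural size is exactly $k^2$.

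After defining the states, we estimate a one-particle spectral sum. We then reduce the many-body sum in \Eq{Ek} to it by means of the Thomas--Reiche--Kuhn sum rule, which takes the place of the short-time expansion. This proves (i)--(iii). A separate argument for hard walls gives (iv).

\textbf{Traps and States--}
Let $h$ be the operator obtained by closing the form $\int(|\nabla u|^2+V|u|^2)$ on $C_c^\infty(\Omega)$. We take its orbitals real. If the spectrum is not discrete, sums over $\nu$ denote spectral integrals. Statements about a point $y\in\Omega$ are meant for almost every $y$. The letter $c$ denotes constants independent of $y$, the state and the cutoffs.

The theorem is unaffected by adding a constant to $V$. By the standard bounds for Kato-class potentials \cite{Simon} we may therefore assume
\begin{equation}\label{std}
h\ge1,\qquad \int(|\nabla u|^2+|V||u|^2)\le c\|h^{1/2}u\|^2,\qquad 0\le e^{-th}(x,y)\le c\,t^{-3/2}e^{-|x-y|^2/ct}.
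\end{equation}
The last bound implies, for $\Lambda,\lambda>0$,
\begin{equation}\label{dos}
\sum_{\epsilon_\nu\le\Lambda}\phi_\nu(y)^2\le c\Lambda^{3/2},\qquad
\sum_\nu\frac{\phi_\nu(y)^2}{\epsilon_\nu(\epsilon_\nu+\lambda)}\le\frac{c}{\sqrt\lambda}.
\end{equation}

Choose any measurable, rational-valued radius $0<\ell(y)\le\min\{1,\frac12\operatorname{dist}(y,\partial\Omega)\}$ that is bounded away from zero on compact subsets of $\Omega$. With $r=|x-y|$, define the locally integrable weight
\begin{equation}
w(y)=\frac1{\ell(y)}+\int_{r<\ell(y)}|V(x)|\,\frac{\ln[2\ell(y)/r]}{r^2}\,d^3x .
\end{equation}
For a suitable $\ell$, this is of order $\sqrt V$ in a slowly varying trap and of order the inverse distance near a wall.

Let $N=N_\up+N_\down$ and $K=\sum_{l=1}^Nh_l$. Let $\alpha=\{i,j\}$ run over pairs of opposite spin, with separation $r_\alpha$, midpoint $y$, and spectator coordinates $Z$. Fix a smooth function $\theta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. A \emph{test function} is a function, antisymmetric within each spin state, of the form
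\begin{equation}\label{test}
\chi=\chi_{\rm s}+\frac1{8\pi}\sum_\alpha\xi_\alpha(y,Z)\,\theta(r_\alpha/r_0)\Big(\frac1{r_\alpha}-\frac1a\Big).
\end{equation}
Here $\chi_{\rm s}\in C_c^\infty(\Omega^N)$ vanishes near all planes $r_\alpha=0$. The amplitudes $\xi_\alpha\in C_c^\infty(\Omega^{N-1})$ vanish near coincidences of their arguments. The radius $r_0$ is so small that each term stays away from the walls and from the other planes.

Such a $\chi$ obeys the Bethe--Peierls condition. Let $H\chi$ be $K\chi$ evaluated away from the planes, and put $\cE(\chi',\chi)=\int\overline{\chi'}H\chi$ and $\cE(\chi)=\cE(\chi,\chi)$. Let $X$ be the completion of the test amplitudes $\xi=(\xi_\alpha)$, extended by zero, in the norm
\begin{equation}
\|\xi\|_X^2=\sum_\alpha\Big[\|(1-\nabla_y^2)^{1/4}\xi_\alpha\|^2+\|w(y)^{1/2}\xi_\alpha\|^2+\sum_{l\notin\alpha}\|h_l^{1/4}\xi_\alpha\|^2\Big].
\end{equation}
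Without a trap, this is the space $H^{1/2}$ used in the standard quadratic form of the model \cite{DFT,MS,Goto}.

A normalized $\psi$ is a \emph{finite-energy state} if it is the $L^2$ limit of test functions $\chi_n$ whose amplitudes converge in $X$, to $\xi$ say, and for which $\cE(\chi_n-\chi_{n'})\to0$. It is \emph{admissible} if, in addition, there is an antisymmetric function $H\psi\in L^2$ such that $\cE(\chi,\chi_n)\to\langle\chi,H\psi\rangle$ for every test function $\chi$. This is the weak form of the Schr\"odinger and Bethe--Peierls conditions. We set
\begin{equation}
E=\langle\psi,H\psi\rangle,\qquad C(y)=\frac14\sum_\alpha\int|\xi_\alpha(y,Z)|^2dZ,\qquad \cI=\frac14\|\xi\|^2 .
\end{equation}
These agree with Ref.~\cite{Tan}, where the amplitude is $A=\xi/8\pi$.

\textbf{Local Spectral Sum--}
We study
\[
S_y(k)=\sum_{\epsilon_\nu\le k^2}\frac{\phi_\nu(y)^2}{\epsilon_\nu}
\]
through the Green function, following the approach of Avakumovi\'c and Pleijel \cite{Ava,Ple}. Frank and Sabin used Avakumovi\'c's method to obtain pointwise Weyl laws for Kato-class potentials \cite{FS}. We need a smaller remainder and a bound that holds up to the wall.

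Fix a rational $L$ such that the ball $r=|x-y|\le L$ lies in $\Omega$. For $\zeta=k+it$ with $k\ge0$, $t>0$, and also for $\zeta=0$, let $u_\zeta=\theta(r/L)e^{i\zeta r}/4\pi r$. Then
\[
(h-\zeta^2)u_\zeta=\delta_y+F_\zeta,\qquad F_\zeta=Vu_\zeta+F_\zeta',
\]
where $F'_\zeta$ contains the derivatives of $\theta$ and is supported in $L/2\le r\le L$. The Green function with pole $y$ is $\mathcal G_\zeta=u_\zeta-(h-\zeta^2)^{-1}F_\zeta$. We define its regular part at the pole by
\begin{equation}\label{gdef}
g_y(\zeta)=-\int u_\zeta F_\zeta+\int F_\zeta\,(h-\zeta^2)^{-1}F_\zeta .
\end{equation}
This definition requires no continuity of $\mathcal G_\zeta$.

Expand $\zeta^2\int\mathcal G_\zeta\mathcal G_0$ with the resolvent identity. Then apply Green's formula to the Lipschitz function $u_\zeta-u_0$, whose value at $y$ is $i\zeta/4\pi$. The result is
\begin{equation}\label{gid}
\zeta^2\sum_\nu\frac{\phi_\nu(y)^2}{\epsilon_\nu(\epsilon_\nu-\zeta^2)}=\frac{i\zeta}{4\pi}+g_y(\zeta)-g_y(0).
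\end{equation}

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $s_y(k)=S_y(k)-k/2\pi^2-g_y(0)$. Then $|g_y(0)|+|s_y(k)|\le c\,w(y)$ for all $k\ge0$, and $b^{-1}\int_k^{k+b}s_y\to0$ as $k,b\to\infty$. If $\Omega=\R^3$, then $s_y(k)\to0$.}
\medskip

\emph{Proof.} Let $t\ge1/L$. The spectral theorem gives
\[
\|(h-\zeta^2)^{-1}\|\le\frac1{t|\zeta|},\qquad \|h(h-\zeta^2)^{-1}\|\le\frac{2|\zeta|}{t}.
\]
Direct computation gives $\|F'_\zeta\|^2\le c|\zeta|^2e^{-tL}/L$, and one integration by parts gives $|\int u_\zeta F_\zeta'|\le ce^{-tL}/L$.

Split $V=V'+V''$, where $V'$ is the part with $|V|\le M$. Then $\|V'u_\zeta\|^2\le cM^2/t$. By \Eq{std}, $\|h^{-1/2}V''u_\zeta\|^2\le c\int|V''||u_\zeta|^2$. Use the first resolvent bound for $F'_\zeta$ and $V'u_\zeta$, and the second for $V''u_\zeta$. This yields
\begin{equation}\label{gbound}
\Big|\frac{g_y(\zeta)}{\zeta}\Big|\le\frac ct\Big[\frac{e^{-tL}}{L}+\int_{r<L}|V''|\frac{e^{-2tr}}{r^2}d^3x+\frac M{|\zeta|}+\frac{M^2}{t|\zeta|^2}\Big].
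\end{equation}
Taking $M=0$ shows that $g_y(it)\to0$ as $t\to\infty$. By \Eq{gid}, $g_y$ is therefore independent of $L$. Taking also $L=\ell$ gives $|g_y(it)|\le cw$ for $t\ge1/\ell$. At $\zeta=0$, Sobolev's inequality gives $\|h^{-1/2}F_0'\|^2\le c/\ell$, and so $|g_y(0)|\le cw$.

Define
\[
J(k,\eta)=\eta\Big|\frac{g_y(k+i\eta)}{k+i\eta}\Big|+\int_\eta^\infty\Big|\frac{g_y(k+it)}{k+it}\Big|\,dt .
\]
For $r<L$ we have $\int_{1/L}^\infty e^{-2tr}dt/t\le c\ln(2L/r)$. Hence \Eq{gbound} implies
\begin{equation}\label{J}
J(k,1/\ell)\le cw(y),\qquad \limsup_{k\to\infty}J(k,\eta)\le\frac{c\,e^{-\eta L}}{L}\quad(\eta\ge1/L).
\end{equation}
The first bound uses $M=0$. For the second, let $k\to\infty$ and then $M\to\infty$.

Extend $S_y$ and $s_y$ as odd functions, and let $P_\eta(k)=\eta/\pi(k^2+\eta^2)$. By \Eq{gid},
\[
m(\zeta)\equiv\int_0^\infty\Big(\frac1{\omega-\zeta}-\frac1{\omega+\zeta}\Big)dS_y(\omega)=\frac i{2\pi}+2\,\frac{g_y(\zeta)-g_y(0)}{\zeta}.
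\]
With the convolution taken as a symmetric limit, $(P_\eta*S_y)(k)=\pi^{-1}\im\int_{i\eta}^{k+i\eta}m\,d\zeta$. In the term $g_y(\zeta)/\zeta$, deform the path into two vertical half lines. The one on the imaginary axis contributes nothing, because $g_y$ is real there. Thus
\begin{equation}\label{Ps}
(P_\eta*s_y)(k)=-\frac2\pi\re\int_\eta^\infty\frac{g_y(k+it)}{k+it}\,dt .
\end{equation}
Next we use Pleijel's inequality, $|S_y-P_\eta*S_y|(k)\le\eta|m(k+i\eta)|$. It follows by integrating the elementary bound
\[
\Big|\frac\pi2\sgn v-\arctan v-\frac v{1+v^2}\Big|\le\frac{\pi}{2(1+v^2)},\qquad v=\frac{k-\omega}{\eta},
\]
against $dS_y(\omega)$. Together with \Eq{Ps} it gives
\begin{equation}\label{sb}
|s_y(k)|\le\frac\eta{2\pi}+3J(k,\eta)+\frac{3\eta|g_y(0)|}{|k+i\eta|}.
\end{equation}

The choice $\eta=1/\ell$ proves $|s_y|\le cw$. If $\Omega=\R^3$, let $k\to\infty$, then $L\to\infty$, then $\eta\to0$. This proves $s_y(k)\to0$.

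For general $\Omega$, let $p_b$ be the uniform probability density on an interval of length $b$. At fixed $\eta$, $\|p_b-p_b*P_\eta\|_1\to0$ as $b\to\infty$. Since $s_y$ is bounded, we may replace it by $P_\eta*s_y$ in the average. By Eqs.~\eqref{J} and \eqref{Ps}, the upper limit of the modulus of the average is then at most $ce^{-\eta\ell}/\ell$. Let $\eta\to\infty$. $\square$

\textbf{Singular Part of the Wave Function--}
Define
\[
G\xi=K^{-1}\sum_\alpha\delta(x_i-x_j)\,\xi_\alpha .
\]
We compare two cutoffs of $K$:
\[
K_k=\sum_lh_l\,\mathbf 1(h_l\le k^2)\qquad\text{and}\qquad KW,\quad W=\frac{\kappa^2}{K+\kappa^2}.
\]
The expectation value of $K_k$ is the sum in \Eq{Ek}. The second cutoff will serve to identify the energy.

\medskip
\noindent\textbf{Lemma 2.} \emph{We have $\|G\xi\|\le c\|\xi\|$. There is a bounded Hermitian form $Q$ on $X$ such that, for all $\xi\in X$,}
\begin{equation}\label{L2a}
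\langle G\xi,K_kG\xi\rangle=Q(\xi)+\frac{\cI k}{\pi^2}+2\int C(y)s_y(k)\,d^3y+o(1),\qquad k\to\infty.
\end{equation}
\emph{The last term is at most $c\|\xi\|_X^2$ in modulus for all $k$. For test amplitudes,}
\begin{equation}\label{L2b}
\langle G\xi,KWG\xi\rangle=Q(\xi)+\frac{\kappa\|\xi\|^2}{8\sqrt2\,\pi}+o(1),\qquad\kappa\to\infty.
\end{equation}

\emph{Proof.} In the basis of product orbitals, the source of the pair $\alpha$ has coefficients $\xi_{\mu\nu}=\int\phi_\mu\phi_\nu\,\xi_\alpha\,d^3y$. We suppress the spectator labels, which are always summed. Completeness gives
\begin{equation}\label{compl}
\sum_\nu|\xi_{\mu\nu}|^2=\int\phi_\mu^2|\xi_\alpha|^2d^3y .
\end{equation}
With \Eq{dos}, this proves $\|G\xi\|\le c\|\xi\|$. It also shows that, if $\lambda$ is the energy of any set of spectators,
\begin{equation}\label{spec}
\sum_{\mu\nu}\frac{\lambda\,|\xi_{\mu\nu}|^2}{\epsilon_\mu(\epsilon_\mu+\lambda)}\le c\|\lambda^{1/4}\xi_\alpha\|^2\le c\|\xi\|_X^2 .
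\end{equation}
Each cutoff is a function $\cM$ of the one-particle energies, with $0\le\cM\le K$ and $\cM\to K$. We must sum products of source coefficients against $\cM/K^2$. There are three contributions.

\emph{Different pairs.} Let $U$ and $U'$ be the coefficients of pairs $\alpha\ne\alpha'$. Choose particles $i\in\alpha\setminus\alpha'$ and $l\in\alpha'\setminus\alpha$, with orbital energies $\epsilon_i$ and $\epsilon_l$. Then
\[
\frac{2|UU'|}{K}\le\frac{\epsilon_l|U|^2}{\epsilon_i(\epsilon_i+\epsilon_l)}+\frac{\epsilon_i|U'|^2}{\epsilon_l(\epsilon_l+\epsilon_i)} .
\]
Both terms are summable by \Eq{spec}. By dominated convergence, the two cutoffs give the same limit, which is a bounded form on $X$.

\emph{Spectator energy.} For a single pair write $K=\epsilon+\lambda$, where $\epsilon=\epsilon_\mu+\epsilon_\nu$. Let $\cM_2$ be the cutoff function with the spectators deleted. For both cutoffs,
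\[
\Big|\frac{\cM}{K^2}-\frac{\cM_2}{\epsilon^2}\Big|\le\frac{3\lambda}{\epsilon(\epsilon+\lambda)},
\]
and the difference tends to $-\lambda/\epsilon(\epsilon+\lambda)$. Equation~\eqref{spec} again gives a common, bounded limit.

\emph{The pair alone.} It remains to sum $|\xi_{\mu\nu}|^2\cM_2/\epsilon^2$. For an amplitude $\xi$ that is bounded and has a bounded, square-integrable gradient in $y$, the Thomas--Reiche--Kuhn sum rule reads
\[
\sum_\nu(\epsilon_\nu-\epsilon_\mu)|\xi_{\mu\nu}|^2=\|h^{1/2}\xi\phi_\mu\|^2-\epsilon_\mu\|\xi\phi_\mu\|^2=\int|\nabla\xi|^2\phi_\mu^2 .
\]
The potential has dropped out. Sum over $\epsilon_\mu\le\Lambda$. Since $\xi_{\mu\nu}=\xi_{\nu\mu}$, the terms with both levels below $\Lambda$ cancel, and \Eq{dos} gives
\begin{equation}\label{TRK}
\sum_{\epsilon_\mu\le\Lambda<\epsilon_\nu}(\epsilon_\nu-\epsilon_\mu)|\xi_{\mu\nu}|^2\le c\Lambda^{3/2}\|\nabla\xi\|^2 .
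\end{equation}
This cancellation is familiar from trace identities for eigenvalues \cite{HS}.

Now split a general $\xi$ at wave number $p=\sqrt\Lambda$ in the variable $y$. Apply \Eq{TRK} to the low part, and Eqs.~\eqref{compl} and \eqref{dos} to the high part. We obtain
\begin{equation}\label{T}
T(\Lambda)\equiv\sum_{\epsilon_\mu\le\Lambda<\epsilon_\nu}\Big(1-\frac{\epsilon_\mu}{\epsilon_\nu}\Big)|\xi_{\mu\nu}|^2\le c\sqrt\Lambda\int\min(p^2,\Lambda)|\hat\xi(p)|^2d^3p .
\end{equation}
Consequently $T(\Lambda)/\Lambda$ is at most $c\|\xi\|_X^2$ and tends to zero as $\Lambda\to\infty$. Define
\[
d(e,e')=\frac1{4e}+\frac1{4e'}-\frac1{e+e'}=\frac{(e-e')^2}{4ee'(e+e')} .
\]
Equation~\eqref{T} also gives
\begin{equation}
D\equiv\sum_{\mu\nu}d(\epsilon_\mu,\epsilon_\nu)|\xi_{\mu\nu}|^2\le\frac12\int_0^\infty\frac{T(\Lambda)}{\Lambda^2}\,d\Lambda\le c\|\xi\|_X^2 .
\end{equation}

For the sharp cutoff, with $\Lambda=k^2$, subtract from $\cM_2/\epsilon^2$ the expression
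\[
\frac{\mathbf 1(\epsilon_\mu\le\Lambda)}{4\epsilon_\mu}+\frac{\mathbf 1(\epsilon_\nu\le\Lambda)}{4\epsilon_\nu}.
\]
By \Eq{compl}, the subtracted terms add up, over all pairs, to $2\int CS_y(k)$.

The remainder equals $-d$ if both levels are below $\Lambda$, and it vanishes if both are above. If $\epsilon_\mu\le\Lambda<\epsilon_\nu$, its modulus is at most $(\epsilon_\nu-\epsilon_\mu)/2\epsilon_\mu\epsilon_\nu$. For $\epsilon_\mu\le\Lambda/2$ this is at most $6d$, so these terms are bounded by a tail of the convergent sum $D$. The terms with $\epsilon_\mu>\Lambda/2$ add up to at most $T(\Lambda)/\Lambda$. The sum of the remainder is therefore uniformly bounded and tends to $-D$.

Let $Q$ be the sum of all the limits found so far, plus $2\int Cg_y(0)$. By Lemma 1, $Q$ is bounded on $X$, and \Eq{L2a} follows.

For the second cutoff put $t=\kappa/\sqrt2$. Then $\cM_2/\epsilon^2=f(\epsilon)$, where $f(\epsilon)=1/\epsilon-1/(\epsilon+2t^2)$, and
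\[
f(\epsilon_\mu+\epsilon_\nu)-\tfrac12f(2\epsilon_\mu)-\tfrac12f(2\epsilon_\nu)=-d(\epsilon_\mu,\epsilon_\nu)+d(\epsilon_\mu+t^2,\epsilon_\nu+t^2).
\]
The last term decreases to zero as $t\to\infty$, so this remainder also sums to $-D+o(1)$. By \Eq{gid}, the subtracted terms add up to
\[
2\int C\,[\,t/4\pi+g_y(0)-g_y(it)\,].
\]
For a test amplitude, $\int Cg_y(it)\to0$ by \Eq{gbound} and dominated convergence. This proves \Eq{L2b}. $\square$

\textbf{Universal Energy Functional--}
We next express the energy through the same form $Q$.

\medskip
\noindent\textbf{Lemma 3.} \emph{Every test function can be written as $\chi=\chi_\rg+G\xi$, with $\chi_\rg=K^{-1}H\chi$ in the form domain of $K$, and}
\begin{equation}\label{form}
\cE(\chi)=\|K^{1/2}\chi_\rg\|^2-Q(\xi)-\frac{\|\xi\|^2}{8\pi a}.
\end{equation}

\emph{Proof.} Put $\mathcal V=\sum_lV(x_l)$ and $\Upsilon=1+\sum_\alpha1/r_\alpha$. The function $\Upsilon^2\sum_l|V(x_l)|$ is locally integrable, and $H\chi-\mathcal V\chi\in L^2$. Hence $K^{-1/2}H\chi\in L^2$ by \Eq{std}.

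Since $-2\nabla^2(1/8\pi r)=\delta$, we have $K\chi=H\chi+\sum_\alpha\delta(x_i-x_j)\xi_\alpha$. To justify this in the orbital basis, mollify $1/r_\alpha$ and pair with products of one-particle states of bounded energy, which are bounded functions by \Eq{dos}. The decomposition of $\chi$ follows, and it implies
\begin{equation}\label{expand}
\langle G\xi,KWG\xi\rangle=\langle\chi_\rg,KW\chi_\rg\rangle+\langle\chi,KW\chi\rangle-2\re\langle H\chi,W\chi\rangle .
\end{equation}

Let the superscript $0$ refer to $V=0$ and $\Omega=\R^3$. A Gaussian average of $1/r$ is at most $1/r$. By the heat kernel bound, $|W\chi|$ and $|W^0\chi|$ are therefore bounded by a multiple of $\Upsilon$, uniformly in $\kappa$. Both $W\chi$ and $W^0\chi$ tend to $\chi$ in $L^2$. Dominated convergence gives $\langle H\chi,W\chi\rangle\to\cE(\chi)$.

Take $\vartheta\in C_c^\infty(\Omega^N)$ equal to $1$ near the support of $\chi$, and put $v=\vartheta W^0\chi$. Then $(K+\kappa^2)v=\kappa^2\chi+\mathcal Vv$, up to a term exponentially small in $\kappa$. Pair this equation with $W\chi$ and use $KW=\kappa^2(1-W)$. We find
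\[
\langle\chi,KW\chi\rangle-\langle\chi,K^0W^0\chi\rangle=\langle\mathcal Vv,W\chi\rangle+o(1)\ \longrightarrow\ \int\mathcal V|\chi|^2 .
\]

The free term is
\[
\langle\chi,K^0W^0\chi\rangle=\langle H^0\chi,W^0\chi\rangle+\sum_\alpha\langle\xi_\alpha,W^0\chi|_{r_\alpha=0}\rangle .
\]
On the support of $\xi_\alpha$, only the term $\alpha$ of \Eq{test} contributes to the trace, up to exponentially small errors. Write $W^0=\kappa^2\int_0^\infty e^{-\kappa^2t}e^{-tK^0}dt$. The heat flow turns $1/r_\alpha$ into $(2\pi t)^{-1/2}$ at $r_\alpha=0$, and it changes $\xi_\alpha$ by $O(t)$. The trace is thus $(\kappa/\sqrt2-1/a)\xi_\alpha/8\pi+o(1)$. Altogether,
\[
\langle\chi,KW\chi\rangle=\cE(\chi)+\Big(\frac\kappa{\sqrt2}-\frac1a\Big)\frac{\|\xi\|^2}{8\pi}+o(1).
\]
Inserting this and \Eq{L2b} into \Eq{expand} proves \Eq{form}. $\square$

We can now prove parts (i)--(iii). Let $\psi$ be admissible. By \Eq{form}, the regular parts of its approximating test functions converge in the form norm of $K$. Hence $\psi=\psi_\rg+G\xi$, and for every test function $\chi'=\chi'_\rg+G\xi'$,
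\[
\langle\chi',H\psi\rangle=\langle K^{1/2}\chi'_\rg,K^{1/2}\psi_\rg\rangle-Q(\xi',\xi)-\frac{\langle\xi',\xi\rangle}{8\pi a}.
\]
The planes $r_\alpha=0$ have codimension three, so test functions with $\xi'=0$ are dense in the antisymmetric form domain of $K$. Therefore $K\psi_\rg=H\psi$. Cancelling the regular parts and letting $\xi'\to\xi$ gives
\begin{equation}\label{bc}
\langle G\xi,H\psi\rangle=-Q(\xi)-\frac{\cI}{2\pi a},\qquad E=\|K^{1/2}\psi_\rg\|^2+\langle G\xi,H\psi\rangle .
\end{equation}
Moreover $K_k\psi_\rg\to H\psi$ in $L^2$, so
\[
\sum_{\epsilon_\nu\le k^2}\epsilon_\nu n_\nu=\|K^{1/2}\psi_\rg\|^2+2\re\langle G\xi,H\psi\rangle+\langle G\xi,K_kG\xi\rangle+o(1).
\]
When we insert Eqs.~\eqref{L2a} and \eqref{bc}, the form $Q$ cancels:
\begin{equation}\label{master}
E(k)=E+2\int C(y)\,s_y(k)\,d^3y+o(1).
\end{equation}

Since $\int Cw<\infty$, Lemma 1 and dominated convergence give (ii), (iii), and the boundedness of $E(k)$. Integration by parts gives
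\[
\sum_{\epsilon_\nu\le k^2}\phi_\nu(y)^2-\frac{k^3}{6\pi^2}=k^2s_y(k)-\int_0^k2\omega\,s_y(\omega)\,d\omega .
\]
After division by $k^2$, the last integral is a weighted mean of the averages of $s_y$ over $[uk,k]$, $0<u<1$. It therefore tends to zero, which proves (i).

All the error terms are bounded by $c(\|H\psi\|^2+\|\xi\|_X^2)$. The theorem thus extends to statistical mixtures in which this quantity has a finite mean.

\textbf{Hard Walls--}
For (iv), approximate $C$ in $L^1(w\,d^3y)$ by functions $f^2$, with $f\in C_c^\infty(\Omega)$ real. By \Eq{master} and Lemma 1, it suffices to show that $\bar s(k)=\int f^2s_y(k)\,d^3y$ tends to zero.

Let $\rho_k$ be the measure in $u$ with distribution function $\int f^2S_y(k+u)\,d^3y$. By Lemma 1, its mass on unit intervals is uniformly bounded. We claim that
\begin{equation}\label{flat}
d\rho_k(u)\ \longrightarrow\ \frac{\|f\|^2}{2\pi^2}\,du\qquad\text{weakly}.
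\end{equation}
Granting this, $\bar s(k+u)-\bar s(k)\to0$ for each $u$. Then $\bar s(k)$ agrees asymptotically with its average over $[k,k+b]$ for any fixed $b$. Letting $b\to\infty$ and using Lemma 1 completes the proof.

We first remove the potential. For $\zeta=k+i\eta$ with $\eta>0$ fixed, the Hilbert--Schmidt norm satisfies
\[
\|(h-\zeta^2)^{-1}f\|_{\rm HS}^2=\frac14\int\frac{d\rho_k(u)}{u^2+\eta^2}+o(1).
\]
By the resolvent identity, replacing the bounded $V$ by $1$ changes the left side by a factor $1+O(1/k)$. A measure is determined by its Poisson transform, so it is enough to prove \Eq{flat} for $V=1$.

For $V=1$ we use the argument of Duistermaat, Guillemin and Ivrii \cite{DG,Ivrii}. We give it here because we need to allow a weight and walls with edges. Let $\sigma$ be a Schwartz function whose Fourier transform $\hat\sigma$ is supported in $|t|<t_1$. Let $4\delta$ be the distance from the support of $f$ to the wall.

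Let $B$ be a pseudodifferential operator of order zero, with principal symbol $\beta$ and with kernel supported within distance $\delta$ of the support of $f$. Consider the statement
\begin{equation}\label{micro}
k^{-2}\Tr\big[B\,\sigma(\sqrt h-k)\,B^*\big]\ \longrightarrow\ \frac1{(2\pi)^3}\int_{\Omega\times S^2}|\beta|^2\ \int\sigma .
\end{equation}
For $B=f$ and all such $\sigma$, this gives \Eq{flat}. Up to a negligible term, $\sigma(\sqrt h-k)=\pi^{-1}\int\hat\sigma(t)e^{-ikt}\cos(t\sqrt h)\,dt$.

If $t_1\le\delta$, finite propagation speed allows us to remove the wall, and \Eq{micro} follows by Fourier transformation. Any $|\sigma|$ is majorized by a nonnegative function of this special kind. So, for general $\sigma$, the upper limit of the modulus of the left side of \Eq{micro} is at most $c_\sigma\int|\beta|^2$.

Every regular nonperiodic point of $\Omega\times S^2$ has a neighborhood whose trajectories are regular for $|t|\le t_1$ and lie outside that neighborhood for $\delta/2\le|t|\le t_1$. Suppose $B$ is microlocally supported in such a neighborhood. Singularities propagate along transversally reflected rays \cite[Ch.~24]{Hor}, so $B\cos(t\sqrt h)B^*$ has a smooth kernel for these $t$. Only the times $|t|<\delta$ contribute, and \Eq{micro} holds.

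By hypothesis, finitely many such neighborhoods cover the phase space over the support of $f$, except for a set of arbitrarily small measure. A partition of unity gives
\[
f^2=\sum_{j\ge1}B_j^*B_j+B_0^*B_0+R.
\]
Here each $B_j$ with $j\ge1$ satisfies \Eq{micro}, the integral $\int|\beta_0|^2$ is arbitrarily small, and $R$ has order $-1$. By the upper bound above, $B_0$ contributes arbitrarily little. By the same bound and the Cauchy--Schwarz inequality, $R$ contributes $o(1)$. This proves \Eq{flat}, and hence (iv).

In a bounded domain with piecewise smooth wall, almost every trajectory is regular \cite[Ch.~6]{CFS}. Periodic trajectories form a null set in the following cases. In a right cylinder, each transverse trajectory yields a periodic one for at most countably many pitch angles. In a polyhedron, unfolding shows that each sequence of faces allows at most one periodic direction. In a ball, the reflection angle must be a rational multiple of $\pi$.

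For a general smooth container, the hypothesis of (iv) is Ivrii's conjecture, which we do not prove. Some such input is unavoidable. For bounded $V$, normalized test functions are admissible, and for $N=2$ their contact densities include a multiple of every $f^2$. By (i), the sharp formula therefore holds for all admissible states in a box if and only if
\[
\sum_{\epsilon_\nu\le k^2}\int f^2\phi_\nu^2=\frac{k^3\|f\|^2}{6\pi^2}+o(k^2)\qquad\text{for every real }f\in C_c^\infty(\Omega).
\]

\textbf{Range of Validity--}
The condition $\xi\in X$ asks for half a derivative, whereas Refs.~\cite{Tan,MS} use at least a full one. If $\cE(\chi)+c\|\chi\|^2$ controls $\|\xi\|_X^2$, the condition is automatic. Every state in the domain of the Friedrichs Hamiltonian, and in particular every eigenstate, is then admissible.

In the usual traps this control follows from the free estimate
\begin{equation}\label{coer}
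\cE^0(\chi)+\kappa^2\|\chi\|^2\ge c^{-1}\|(\kappa^2-\nabla^2)^{1/4}\xi\|^2\qquad(\kappa\text{ large}),
\end{equation}
which is known for $N_\down=1$ \cite{MS} and for $N_\up=N_\down=2$ \cite{MS22}. To see this, let $V\ge0$, and let $V_1$ denote a function in $L^q$ with $q>3/2$. By Young's inequality, $V_1$ adds to $w$ a function in $L^3+L^\infty$. Both $V_1$ and the square of that function are form bounded by $1-\nabla^2$. We consider two classes of traps.

First, let $\Omega$ be a bounded Lipschitz domain and $V\le c+V_1$. Hardy's inequality and the operator monotonicity of the square root give $\|\xi\|_X\le c\|(-\nabla_{\rm D}^2)^{1/4}\xi\|$, where $\nabla_{\rm D}^2$ is the Dirichlet Laplacian. This norm is equivalent to the $H^{1/2}$ norm of the extension by zero \cite{CHM}, which \Eq{coer} controls.

Second, let $\Omega=\R^3$ and $c^{-1}U^2\le V\le cU^2+V_1$, where $U\ge1$ is smooth and $1/U$ is Lipschitz. This includes all power-law traps. Take $\ell$ of order $1/U$ and put $\mathcal U^2=\sum_lU(x_l)^2$. As before, $\|\xi\|_X\le c\|(\mathcal U^2-\nabla^2)^{1/4}\xi\|$. Choose a partition $\sum_n\theta_n^2=1$ by functions of $\mathcal U$, with $\mathcal U$ of order $2^n$ on the support of $\theta_n$ and $|\nabla\theta_n|\le c\,\mathcal U$. Interpolation between $L^2$ and $H^1$, followed by \Eq{coer} and the IMS localization formula (compare Ref.~\cite{MS19}), gives
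\[
\|\xi\|_X^2\le c\sum_n\|(4^n-\nabla^2)^{1/4}\theta_n\xi\|^2\le c\big[\cE(\chi)+c\|\chi\|^2\big].
\]

For general particle numbers, Goto has shown that the free form is bounded below \cite{Goto}, but that estimate controls only $\|\xi\|$. In this case we keep $\xi\in X$ as a condition on the state, as in the standard definition of the model.

Two examples illustrate the limits of the theorem. The first shows that finite energy alone is not enough. By Lemma 3, the finite-energy states do not depend on $a$. Take a state that is admissible for a scattering length $a'$, and suddenly change $a'$ to $a$. By \Eq{form}, the energy changes by $-\cI(1/a-1/a')/2\pi$, while \Eq{Ek} changes by the opposite amount. Immediately after the quench, the functional is therefore wrong by $\cI(1/a-1/a')/\pi$.

The second example shows that closed orbits can spoil the sharp cutoff. Put one fermion of each spin on the unit three-sphere, where every geodesic is closed. The levels are $\epsilon_n=n^2-1$, with multiplicity $n^2$ and spectral projections $\Pi_n$. The rotation-invariant interacting eigenstates are
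\[
\psi=\xi\sum_{n\ge1}\frac{\Pi_n(x,x')}{2\epsilon_n-E}\ \propto\ \frac{\sin\gamma(\pi-r)}{\sin r},\qquad \gamma^2=1+\frac E2,\qquad\gamma\cot\pi\gamma=\frac1a ,
\]
where $r$ is the geodesic distance and $\xi$ is constant. Level $n$ contributes $2n^2\epsilon_n|\xi|^2/(2\epsilon_n-E)^2$ to the sum in \Eq{Ek}. This tends to $|\xi|^2/2=\cI/\pi^2$. Thus $E(k)$ jumps by an amount approaching $\cI/\pi^2$ at each level, and it has no limit.

In summary, the occupation probabilities determine the energy of an admissible state in any trap of the class considered, however rough its potential or its walls. The potential drops out of the sum rule that controls the many-body terms. The only remaining obstruction to a sharp cutoff is the one-particle Weyl remainder in \Eq{defect}, and averaging the cutoff over a slowly growing window removes it.

\begin{thebibliography}{99}
\bibitem{Tan} S. Tan, Phys. Rev. Lett. \textbf{107}, 145302 (2011); arXiv:1107.1556.
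\bibitem{Tan08} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2952 (2008).
\bibitem{BP} E. Braaten and L. Platter, Phys. Rev. Lett. \textbf{100}, 205301 (2008).
\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).
\bibitem{MS} T. Moser and R. Seiringer, Commun. Math. Phys. \textbf{356}, 329 (2017); arXiv:1609.08342.
\bibitem{ZT} J. Zhang and S. Tan, \emph{Universal Energy Functionals for Trapped Fermi Gases in Low Dimensions}, arXiv:2312.00325.
\bibitem{box} B. Mukherjee \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 123401 (2017).
\bibitem{Simon} B. Simon, Bull. Amer. Math. Soc. \textbf{7}, 447 (1982).
\bibitem{DFT} G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60}, 253 (1994).
\bibitem{Goto} Y. Goto, \emph{Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions}, arXiv:2612.22150.
\bibitem{Ava} V. G. Avakumovi\'c, Math. Z. \textbf{65}, 327 (1956).
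\bibitem{Ple} \AA. Pleijel, Israel J. Math. \textbf{1}, 1 (1963).
\bibitem{FS} R. L. Frank and J. Sabin, \emph{Sharp Weyl laws with singular potentials}, arXiv:2007.04284.
\bibitem{HS} E. M. Harrell II and J. Stubbe, \emph{Trace identities for commutators, with applications to the distribution of eigenvalues}, arXiv:0903.0563.
\bibitem{DG} J. J. Duistermaat and V. W. Guillemin, Invent. Math. \textbf{29}, 39 (1975).
\bibitem{Ivrii} V. Ya. Ivrii, Funct. Anal. Appl. \textbf{14}, 98 (1980).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, Berlin, 1985).
\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, \emph{Ergodic Theory} (Springer, New York, 1982).
\bibitem{MS22} T. Moser and R. Seiringer, Math. Phys. Anal. Geom. \textbf{21}, 19 (2018).
\bibitem{CHM} S. N. Chandler-Wilde, D. P. Hewett, and A. Moiola, Mathematika \textbf{61}, 414 (2015).
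\bibitem{MS19} T. Moser and R. Seiringer, \emph{Energy contribution of a point interacting impurity in a Fermi gas}, arXiv:1807.00739.
\end{thebibliography}
\end{document}
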